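\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\uphi}{\overline{\phi}}
\newcommand{\lphi}{\underline{\phi}}

\begin{document}

\title[Waves for one predator and two preys]{Traveling waves for one predator and two competing preys: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorems of Chen, Giletti and Guo on the invasion of a predator-prey community by a second prey. One pair of upper-lower solutions serves for both invaders and for all speeds, including the critical one. The behavior behind the front is deduced from a differential inequality for the logarithms of the densities, without stable manifolds, contracting rectangles or Liouville theorems. The proof also weakens the hypotheses. In particular, the minimal speed is determined for a range of unequal diffusion rates, and we obtain waves in which the weak prey replaces the strong one.
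\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

This paper is concerned with the reaction-diffusion system
\begin{equation}\label{main}
\begin{cases}
u_t=d_1u_{xx}+r_1uf_1(u,v,w), & f_1:=1-u-kv-b_1w,\\
v_t=d_2v_{xx}+r_2vf_2(u,v,w), & f_2:=1-hu-v-b_2w,\\
w_t=d_3w_{xx}+r_3wf_3(u,v,w), & f_3:=-1+au+av-w,
\end{cases}
\end{equation}
posed for $x\in\R$ and $t>0$. It describes a predator $w$ feeding on two competing preys $u$ and $v$. All coefficients are positive, and our standing assumption is
\[
a>1,\qquad h<1<k.
\]
Thus each prey can sustain the predator, and without predation $v$ is the stronger competitor.

Chen, Giletti and Guo \cite{CGG} studied the arrival of one prey (the alien) in a habitat occupied by the two other species. They constructed invasion waves, found the infimum of their speeds, and gave conditions which decide what is left behind the front. Our purpose is to prove all their main results in a simpler way.

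\subsection{The kinetic system}

The semi-co-existence states of \eqref{main} are $E^*=(u^*,0,w^*)$ and $E_*=(0,v_*,w_*)$, with
\[
u^*=\frac{1+b_1}{1+ab_1},\quad w^*=\frac{a-1}{1+ab_1},\qquad
v_*=\frac{1+b_2}{1+ab_2},\quad w_*=\frac{a-1}{1+ab_2}.
\]
We have $f_1=f_3=0$ at $E^*$ and $f_2=f_3=0$ at $E_*$. The growth of the missing prey at these states is measured by
\[
\beta^*:=f_2(E^*),\qquad \beta_*:=f_1(E_*).
\]
A common zero of $f_1,f_2,f_3$ in $(0,\infty)^3$ is called a co-existence state and is denoted by $E_c$. It will be considered under the condition
\begin{equation}\label{lyap}
k\sqrt{b_2/b_1}+h\sqrt{b_1/b_2}<2.
\end{equation}

\subsection{Traveling waves}

A wave of speed $s$ is a positive solution of the form $(u,v,w)=\phi(x+st)$. Its profile $\phi=(\phi_1,\phi_2,\phi_3)$ solves
\begin{equation}\label{TWS}
L_i\phi_i:=s\phi_i'-d_i\phi_i''=r_i\phi_if_i(\phi)\quad\text{in }\R,\qquad i=1,2,3.
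\end{equation}
The unstable tail $\phi(-\infty)$ will be $E^*$ or $E_*$. There are two tasks: to construct such a profile, and to identify its stable tail, that is, its behavior at $+\infty$.

For the first task we use, as in \cite{CGG}, upper-lower solutions and Schauder's theorem (cf.\ \cite{Ma,LLR}). Four pairs of upper-lower solutions are verified separately in \cite{CGG}, which amounts to twenty-four differential inequalities. Except for the lower bound on the alien, our functions are special cases of theirs. The observation that shortens the proof is that they describe one fixed box, contracted toward the invaded state by a scalar factor $\theta(z)$. Since the $f_i$ are affine, the verification reduces to an inequality for $\theta$. For the alien we use the square root correction customary at the critical speed (cf.\ \cite{CGG,LZY}), in a form that works at every speed.

The main simplification concerns the second task. In \cite{CGG}, positive lower bounds are first derived by a chain of compactness arguments and a study of the stable manifolds of five equilibria in $\R^6$. Convergence then follows from contracting rectangles in one case, and from a Liouville theorem for \eqref{main} in the other. We need none of these tools. We use Volterra's Lyapunov function (cf.\ \cite{Goh,TA}) in the form adapted to wave profiles. This device, together with the bounds on $\phi_i'/\phi_i$ that it requires, goes back to Dunbar \cite{Dun}; see \cite{ADP,LZY} for later applications to two species. It needs no lower bound on $\phi$, and it gives the convergence to $E_c$ at once.

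Two further steps are specific to \eqref{main}. First, the hypotheses for convergence to $E_*$ allow $k$ and $b_1$ to be arbitrarily large, so that the usual quadratic form may be indefinite for every choice of weights. We recover a definite form by lowering these two coefficients until $E_*$ becomes neutral. Second, the persistence of the weak alien must be proved without \eqref{lyap}. We obtain it from explicit functions that increase when the relevant densities are small, in the spirit of Hofbauer's average Lyapunov functions \cite{Hof}.

The theorems are stated in Section~\ref{sec:results}. Section~\ref{sec:exist} constructs the profiles, Section~\ref{sec:tail} treats their stable tails, and Section~\ref{sec:non} rules out slower waves. The upper-lower solutions are checked in Section~\ref{sec:verify}. No result of \cite{CGG} is used in the proofs.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
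\section{Main results}\label{sec:results}

Let $s^*:=2\sqrt{d_2r_2\beta^*}$ if $\beta^*>0$, let $s_*:=2\sqrt{d_1r_1\beta_*}$ if $\beta_*>0$, and put
\[
K_1:=k+b_1(2a-1),\qquad K_2:=h+b_2(2a-1),\qquad K_3:=1.
\]
We begin with the invasion by the strong competitor.

\begin{theorem}\label{th1}
Let $\beta^*>0$ and
\begin{equation}\label{H1}
r_2\beta^*\min\{1,\,2-d_i/d_2\}\ge r_iK_i,\qquad i=1,3.
\end{equation}
For every $s\ge s^*$ there is a bounded positive solution $\phi$ of \eqref{TWS} with $\phi(-\infty)=E^*$. It satisfies $\phi(+\infty)=E_*$ if
\begin{equation}\label{semi}
\beta_*\le0,\qquad h+2ab_2\le1,
\end{equation}
and $\phi(+\infty)=E_c$ if $E_c$ exists and \eqref{lyap} holds.
\end{theorem}

In the second theorem the alien is the weak competitor.

\begin{theorem}\label{th2}
Let $\beta_*>0$ and
\begin{equation}\label{H2}
r_1\beta_*\min\{1,\,2-d_i/d_1\}\ge r_iK_i,\qquad i=2,3.
\end{equation}
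For every $s\ge s_*$ there is a bounded positive solution $\phi$ of \eqref{TWS} with $\phi(-\infty)=E_*$ and
\[
\liminf_{z\to+\infty}\phi_i(z)>0,\qquad i=1,3.
\]
If \eqref{lyap} holds, then $\phi(+\infty)=E_c$ when $E_c$ exists, and $\phi(+\infty)=E^*$ when $\beta^*\le0$.
\end{theorem}

\begin{remark}
These statements contain Theorems 2.1 and 2.2 of \cite{CGG}. The first of those theorems assumes $r_2\beta^*\ge r_1K_1$, together with
\begin{align*}
&d_2\ge\max\{d_1,d_3\},\quad r_2\beta^*\ge r_3 &&\text{for } s>s^*,\\
&d_3/2<d_1=d_2\le d_3,\quad r_2(2-d_3/d_2)\beta^*\ge r_3 &&\text{for } s=s^*.
\end{align*}
In either case \eqref{H1} holds. For the limit $E_*$ it assumes $\beta_*<0$ and
\[
a>\frac1{1-h},\qquad b_2<\frac{a(1-h)-1}{a(2a-1)}.
\]
The last inequality reads $h+(2a-1)b_2+1/a<1$. It forces $b_2<1/a$, hence $h+2ab_2<1$, and \eqref{semi} follows.

The existence hypotheses of the second theorem are obtained by exchanging the indices $1,2$ and replacing $(\beta^*,s^*)$ by $(\beta_*,s_*)$, so they imply \eqref{H2}. Here we correct a misprint in the arXiv version of \cite{CGG}: the condition $r_1(2-d_3/d_1)\beta_*\ge r_3$, which is what the proof there uses for $s=s_*$, is printed with $\beta^*$.
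\end{remark}

\begin{remark}
In \cite{CGG} the whole range $s\ge s^*$ (or $s\ge s_*$) is covered only if $d_1=d_2=d_3$, and the existence of waves from $E_*$ to $E^*$ is left open. Theorem~\ref{th2} gives such waves under \eqref{lyap}. For example, one may take $(a,h,k,b_1,b_2)=(3,\frac12,\frac{11}{10},1,2)$, for which $\beta_*=\frac{17}{70}$ and $\beta^*=-\frac14$, with equal diffusion rates and $r_1$ large. We do not settle this question when \eqref{lyap} fails.
\end{remark}

Finally, the speeds above are minimal, whatever the behavior at $+\infty$. This contains Theorem 2.3 of \cite{CGG}.

\begin{theorem}\label{th3}
If $\beta^*>0$ and $s<s^*$, then \eqref{TWS} has no positive solution with $\phi(-\infty)=E^*$. If $\beta_*>0$ and $s<s_*$, then it has no positive solution with $\phi(-\infty)=E_*$.
\end{theorem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Existence of wave profiles}\label{sec:exist}

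Let $M:=(1,1,2a-1)$ and $B:=\prod_{i=1}^3[0,M_i]$. This box contains $E^*$ and $E_*$. Inequalities between vectors are understood componentwise.

\begin{definition}\label{def}
Let $\lphi\le\uphi$ be continuous maps from $\R$ to $B$, and let $\Gamma$ be the set of continuous maps $\phi$ with $\lphi\le\phi\le\uphi$. We call $\uphi,\lphi$ a pair of upper-lower solutions if, for all $\phi\in\Gamma$ and $i=1,2,3$,
\[
L_i\phi_i\ge r_i\phi_if_i(\phi)\ \text{ when }\phi_i\equiv\uphi_i,\qquad
L_i\phi_i\le r_i\phi_if_i(\phi)\ \text{ when }\phi_i\equiv\lphi_i,
\]
in the sense of distributions on $\R$.
\end{definition}

The next result is standard \cite{Ma,LLR}, and we recall its proof.

\begin{proposition}\label{fix}
For any such pair, $\Gamma$ contains a solution of \eqref{TWS}.
\end{proposition}

\begin{proof}
Take $\mu>0$ so large that each $F_i(\xi):=\xi_i[\mu+r_if_i(\xi)]$ is nondecreasing in $\xi_i$ on $B$. The operator $L_i+\mu$ has the positive, exponentially decaying fundamental solution
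\[
G_i(z)=\gamma_i^{-1}e^{(sz-\gamma_i|z|)/(2d_i)},\qquad \gamma_i:=\sqrt{s^2+4d_i\mu}.
\]
For $\phi\in\Gamma$ put $(T\phi)_i:=G_i*F_i(\phi)$. Replacing the $i$-th component of $\phi$ by $\lphi_i$ or by $\uphi_i$, and using the monotonicity of $F_i$, we get
\[
(L_i+\mu)\lphi_i\le F_i(\phi)\le(L_i+\mu)\uphi_i .
\]
Convolution with $G_i$ gives $T\phi\in\Gamma$.

The set $\Gamma$ is nonempty, closed and convex in the Fr\'echet space $C(\R;\R^3)$ of locally uniform convergence. Since $G_i'\in L^1(\R)$, the set $T\Gamma$ is uniformly Lipschitz, hence relatively compact. Also, $T$ is continuous by dominated convergence. These are the hypotheses of the Schauder--Tychonoff theorem, so $T$ has a fixed point. This fixed point is of class $C^2$ and solves \eqref{TWS}.
\end{proof}

We treat both invasions together. Let $j$ be the index of the alien and $E=(E_1,E_2,E_3)$ the invaded state:
\begin{equation}\label{alien}
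(j,E)=(2,E^*)\ \text{ or }\ (1,E_*),\qquad d:=d_j,\qquad \rho:=r_jf_j(E)>0.
\end{equation}
Then $E_j=0$, and $f_i(E)=0$ for $i\ne j$. The existence hypotheses of both theorems read
\begin{equation}\label{H}
s\ge2\sqrt{d\rho},\qquad \rho\min\{1,\,2-d_i/d\}\ge r_iK_i\quad(i\ne j).
\end{equation}
Let $\lambda>0$ be the smaller root of $d\lambda^2-s\lambda+\rho=0$. Put $\kappa:=0$ if this root is simple and $\kappa:=\lambda/2$ if it is double. For $R\ge1$ define
\[
\theta(z):=\begin{cases}(1-\kappa z)e^{\lambda z},&z<0,\\ 1,&z\ge0,\end{cases}
\qquad
\eta(z):=\begin{cases}1-\sqrt{R/|z|},&z<-R,\\ 0,&z\ge-R,\end{cases}
\]
and
\begin{equation}\label{pair}
\uphi:=(1-\theta)E+\theta M,\qquad \lphi_i:=(1-\theta)E_i\quad(i\ne j),\qquad \lphi_j:=\theta\eta .
\end{equation}

\begin{lemma}\label{ul}
If \eqref{H} holds and $R$ is large, then \eqref{pair} is a pair of upper-lower solutions.
\end{lemma}

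This is checked in Section~\ref{sec:verify}. Proposition~\ref{fix} now gives a solution $\phi$ with values in $B$, and $\phi(-\infty)=E$ because $\theta(-\infty)=0$. Each $\phi_i$ is a nonnegative, nontrivial solution of a homogeneous linear second order equation. Any zero of it would be double, so it has none. This proves the existence statements in Theorems~\ref{th1} and~\ref{th2}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Behavior at the stable tail}\label{sec:tail}

In this section $\phi$ is an arbitrary bounded positive solution of \eqref{TWS} with $s>0$. No condition is imposed on the $d_i$ and $r_i$.

\subsection{Preliminaries: logarithmic derivatives}

The function $p_i:=\phi_i'/\phi_i$ solves the Riccati equation
\begin{equation}\label{ric}
d_ip_i'=-d_ip_i^2+sp_i-r_if_i(\phi)\quad\text{in }\R.
\end{equation}
Since $f_i(\phi)$ is bounded, there is $C>0$ such that $p_i'\le-p_i^2/2$ wherever $|p_i|\ge C$. A value $p_i(z_0)>C$ would lead to blow-up at a finite point to the left of $z_0$, and a value $p_i(z_0)<-C$ to blow-up to the right. Hence $p_i$ is bounded, and so is $\phi_i'$.

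Define
\[
m_i:=\frac{s\phi_i-d_i\phi_i'}{r_i},\qquad \ell_i:=\frac{s\ln\phi_i-d_ip_i}{r_i}.
\]
By \eqref{TWS} and \eqref{ric},
\begin{equation}\label{key}
m_i'=\phi_if_i(\phi),\qquad \ell_i'=f_i(\phi)+\frac{d_i}{r_i}p_i^2\ge f_i(\phi).
\end{equation}
Moreover, uniformly on $\R$,
\begin{equation}\label{size}
m_i=O(1),\qquad \ell_i=\frac{s}{r_i}\ln\phi_i+O(1).
\end{equation}
In particular $\ell_i$ is bounded above, and a lower bound for $\ell_i$ is equivalent to a positive lower bound for $\phi_i$.

Given any point $E\in[0,\infty)^3$ and weights $c\in[0,\infty)^3$, we write
\begin{equation}\label{V}
y:=\phi-E,\qquad V:=\sum_{i=1}^3c_i(E_i\ell_i-m_i),\qquad D:=-\sum_{i=1}^3c_iy_if_i(\phi).
\end{equation}
Then $V$ is bounded above by \eqref{size}, and $V'\ge D$ by \eqref{key}.

\begin{lemma}\label{conv}
If $D\ge Q(y)$ on $\R$ for a positive definite quadratic form $Q$, then $\phi(+\infty)=E$.
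\end{lemma}

\begin{proof}
We have $\int_0^\infty Q(y)\,dz\le\sup V-V(0)<\infty$. Being nonnegative, Lipschitz and integrable on $(0,\infty)$, the function $Q(y)$ tends to $0$.
\end{proof}

\subsection{The co-existence case}

Assume \eqref{lyap}, and let $E=E_c$. With the weights $c=(1/b_1,1/b_2,1/a)$, which are those of \cite{CGG}, the predation terms cancel and
\[
D=\frac{y_1^2}{b_1}+\Big(\frac{k}{b_1}+\frac{h}{b_2}\Big)y_1y_2+\frac{y_2^2}{b_2}+\frac{y_3^2}{a}.
\]
Condition \eqref{lyap} says exactly that this form is positive definite. Hence $\phi(+\infty)=E_c$.

If \eqref{lyap} holds and $\beta^*\le0$, take $E=E^*$ with the same weights. The only change in $D$ is the additional term $-\beta^*\phi_2/b_2\ge0$. Hence $\phi(+\infty)=E^*$.

\subsection{The semi-co-existence case}

Assume \eqref{semi}, and let $E=E_*$, so that $y_1=\phi_1>0$. Put
\[
\tilde b:=\min\{b_1,b_2\},\qquad \tilde k:=\frac{1-\tilde bw_*}{v_*}.
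\]
Since $v_*+b_2w_*=1$, we have $1\le\tilde k<1/v_*<1+ab_2$. We also have $\tilde k\le k$. Indeed, if $\tilde b=b_1$ this is the condition $\beta_*\le0$, and if $\tilde b=b_2$ then $\tilde k=1$. Therefore
\[
f_1(\phi)\le1-\phi_1-\tilde k\phi_2-\tilde b\phi_3=-(y_1+\tilde ky_2+\tilde by_3).
\]
With the weights $c=(1,1,b_2/a)$ it follows that
\[
D\ge y_1^2+y_2^2+\frac{b_2}{a}y_3^2+(\tilde k+h)y_1y_2-(b_2-\tilde b)y_1y_3 .
\]
Completing the squares in $y_2$ and $y_3$, we see that this form is positive definite if
\[
(\tilde k+h)^2+\frac{a(b_2-\tilde b)^2}{b_2}<4 .
\]
By \eqref{semi}, $ab_2<1/2$ and $\tilde k+h<2-ab_2$. So the left side is less than
\[
(2-ab_2)^2+ab_2=4-ab_2(3-ab_2)<4 .
\]
Lemma~\ref{conv} gives $\phi(+\infty)=E_*$, which finishes the proof of Theorem~\ref{th1}.

\subsection{Persistence of the alien weak competitor}

The following lemma is all that remains of Theorem~\ref{th2}.

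\begin{lemma}\label{pers}
If $\beta_*>0$, then $\phi_1$ and $\phi_3$ have positive infima on $[0,\infty)$.
\end{lemma}

\begin{proof}
Let $\sigma:=\phi_1+\phi_2$. All bounds below are independent of $z$ and $z_0$.

\smallskip
\emph{Step 1: $\sigma\phi_3$ has a positive infimum on $[0,\infty)$.} Since $\beta_*>0$, we have $kv_*<1<1+w_*=av_*$, so that $a>k$. For $i=1,2$ we have $f_i(\phi)\ge1-k\sigma-b_i\phi_3$, while $f_3(\phi)=-1+a\sigma-\phi_3$. Thus
\[
af_i(\phi)+kf_3(\phi)\ge a-k-(ab_i+k)\phi_3,\qquad -\phi_3f_3(\phi)\ge\phi_3-a\sigma\phi_3 .
\]
By \eqref{key}, the functions $P_i:=a\ell_i+k\ell_3-(ab_i+k)m_3$ satisfy
\[
P_i'\ge a-k-a(ab_i+k)\sigma\phi_3,\qquad i=1,2.
\]
Fix $0<\e\le(\sigma\phi_3)(0)$ so small that $P_1',P_2'\ge0$ wherever $\sigma\phi_3\le\e$.

Suppose that $(\sigma\phi_3)(z)<\e$ at some $z>0$, and let $z_0$ be the last point of $[0,z]$ where $\sigma\phi_3=\e$. Choose $i\in\{1,2\}$ with $(\phi_i\phi_3)(z_0)\ge\e/2$. As $\phi$ is bounded, both $\phi_i(z_0)$ and $\phi_3(z_0)$ are bounded away from zero. Hence $P_i(z)\ge P_i(z_0)\ge-C_1$ for a constant $C_1$. By \eqref{size}, this bounds $\phi_i(z)$ and $\phi_3(z)$ away from zero, which proves the claim.

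In particular, there is $\delta>0$ such that $\sigma\ge2\delta$ and $\phi_3\ge\delta$ on $[0,\infty)$.

\smallskip
\emph{Step 2: $\phi_1$ has a positive infimum on $[0,\infty)$.} Take $E=E_*$ and $c=(0,1,b_2/a)$ in \eqref{V}. Then
\[
V'\ge y_2^2+\frac{b_2}{a}y_3^2+\phi_1(hy_2-b_2y_3),\qquad \ell_1'\ge\beta_*-\phi_1-ky_2-b_1y_3 .
\]
Let $W:=\ell_1+NV$ with $N:=(k^2+ab_1^2/b_2)/(2\beta_*)$. Completing the squares, and using that $y$ is bounded, we find $C_2>0$ such that
\[
W'\ge\beta_*/2-C_2\phi_1 .
\]
Now let $\e:=\min\{\delta,\phi_1(0),\beta_*/(2C_2)\}$. Suppose that $\phi_1(z)<\e$ at some $z>0$, and let $z_0$ be the last point of $[0,z]$ where $\phi_1=\e$. By Step 1, all three components of $\phi(z_0)$ are at least $\e$. Hence $W(z)\ge W(z_0)\ge-C_3$ for a constant $C_3$. Since $V$ is bounded above, $\ell_1(z)$ is bounded below, and so $\phi_1(z)$ is bounded away from zero.
\end{proof}

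%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Non-existence of slower waves}\label{sec:non}

We prove Theorem~\ref{th3} by the classical oscillation argument, in Riccati form. In the notation \eqref{alien}, suppose that $s<2\sqrt{d\rho}$ and that $\phi$ is a positive solution of \eqref{TWS} with $\phi(-\infty)=E$. The polynomial $dp^2-sp+\rho$ is positive on $[0,\infty)$, so there is $\e>0$ such that
\[
dp^2-sp+\rho\ge2\e(1+p^2)\quad\text{for all }p\ge0 .
\]
Since $\phi_j>0=\phi_j(-\infty)$, there are arbitrarily negative points $z_0$ at which $p_j=\phi_j'/\phi_j$ is positive. Choose one such that $r_jf_j(\phi)\ge\rho-\e$ on $(-\infty,z_0]$. Equation \eqref{ric}, which holds for every positive solution and every $s$, gives
\[
dp_j'\le-\e(1+p_j^2)
\]
at each point of this half-line where $p_j\ge0$. Thus $p_j$ stays positive to the left of $z_0$, and $(\arctan p_j)'\le-\e/d$ on $(-\infty,z_0]$. This is impossible for a bounded function. \qed

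%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Verification of the upper-lower solutions}\label{sec:verify}

It remains to prove Lemma~\ref{ul}. On $(-\infty,0)$ we have
\[
L_j\theta=\rho\theta,\qquad \theta'>0,\qquad 0\le\theta''=\lambda^2\theta-2\kappa\lambda e^{\lambda z}\le\lambda^2\theta .
\]
In particular $0<\theta\le1$ on $\R$, so the maps \eqref{pair} are ordered and take values in $B$. Since $\lambda$ is the smaller root, $d\lambda^2\le\rho$. So \eqref{H} gives, for $i\ne j$ and $z<0$,
\[
L_i\theta=\rho\theta-(d_i-d)\theta''\ge\rho\min\{1,\,2-d_i/d\}\,\theta\ge r_iK_i\theta .
\]
The derivative $\theta'$ jumps downward at $0$, and $\theta=1$ afterwards. Hence, as distributions on $\R$,
\begin{equation}\label{theta}
L_j\theta\ge\rho\,\theta(1-\theta),\qquad L_i\theta\ge r_iK_i\,\theta(1-\theta)\ge0\quad(i\ne j).
\end{equation}

Every $\phi\in\Gamma$ can be written as $\phi=(1-\theta)E+\theta\xi$ with $\xi(z)\in B$. As the $f_i$ are affine,
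\begin{equation}\label{affine}
r_jf_j(\phi)=\rho(1-\theta)+r_j\theta f_j(\xi),\qquad f_i(\phi)=\theta f_i(\xi)\quad(i\ne j).
\end{equation}
On the faces of $B$, the definitions of $M$ and $K_i$ give
\begin{equation}\label{faces}
f_i(\xi)\le0\ \text{ if }\xi_i=M_i,\qquad f_i(\xi)\ge-K_i\ \text{ if }\xi_i=0 .
\end{equation}
We now check Definition~\ref{def} using \eqref{theta}--\eqref{faces}.

\smallskip
(1) If $i\ne j$ and $\phi_i\equiv\uphi_i$, then $\xi_i=M_i$ and
\[
L_i\phi_i=(M_i-E_i)L_i\theta\ge0\ge r_i\phi_if_i(\phi).
\]

(2) If $i\ne j$ and $\phi_i\equiv\lphi_i$, then $\xi_i=0$ and
\[
L_i\phi_i=-E_iL_i\theta\le-r_iK_i\theta\phi_i\le r_i\phi_if_i(\phi).
\]

(3) If $\phi_j\equiv\uphi_j=\theta$, then $\xi_j=M_j$ and
\[
L_j\phi_j\ge\rho\,\theta(1-\theta)\ge r_j\phi_jf_j(\phi).
\]

(4) Let $\phi_j\equiv\lphi_j=\theta\eta$. This function vanishes for $z\ge-R$ and its derivative jumps upward at $-R$, so only $z<-R$ needs attention. By \eqref{affine}, $r_jf_j(\phi)\ge\rho-C\theta$ with $C:=\rho+r_j\max_B|f_j|$. As $0\le\phi_j\le\theta$, it suffices to show that $\rho\phi_j-L_j\phi_j\ge C\theta^2$. Using $L_j\theta=\rho\theta$ and $\theta'/\theta=\lambda-\kappa/(1+\kappa|z|)$, we compute
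\[
\rho\phi_j-L_j\phi_j=d\theta\eta''+(2d\theta'-s\theta)\eta'=\frac{\sqrt R\,\theta}{2|z|^{5/2}}\,g(z),
\]
where
\[
g(z):=(s-2d\lambda)|z|+\frac{2d\kappa|z|}{1+\kappa|z|}-\frac{3d}{2}.
\]
As $z\to-\infty$, $g$ tends to $+\infty$ if the root $\lambda$ is simple and to $d/2$ if it is double, whereas $|z|^{5/2}\theta\to0$. None of $g$, $\theta$ and $C$ depends on $R$. We can therefore choose $R\ge1$ such that $g\ge2C|z|^{5/2}\theta$ on $(-\infty,-R)$, and the required inequality follows. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
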